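\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,shuffle}
\usepackage{hyperref}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\CR}{cr}
\DeclareMathOperator{\Symb}{Symb}
\newcommand{\Symbsh}{\Symb^{\shuffle}}
\newcommand{\modsh}{\mathrel{\overset{\shuffle}{=}}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{A short proof of the five-term identity for the Nielsen polylogarithm $S_{3,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlton, Gangl and Radchenko expressed the Nielsen polylogarithm $S_{3,2}$ of
the five-term relation explicitly through $\Li_5$, modulo products. We give a
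short, self-contained proof of their identity. It reduces the identity to the
vanishing of a single coefficient, which is computed by four small determinants.
\end{abstract}

\maketitle

\section{Introduction}

The polylogarithms $\Li_m(z)=\sum_{k\ge1}z^k/k^m$ are the members $S_{m-1,1}$ of
Nielsen's family
\[
 S_{n,p}(z)=\sum_{0<k_1<\dots<k_p}\frac{z^{k_p}}{k_1\cdots k_{p-1}\,k_p^{\,n+1}}
 \qquad(|z|<1)\,,
\]
whose classical theory is surveyed in \cite{Ko}. The simplest member, the
dilogarithm, obeys the five-term relation: up to products and constants,
\[
 \sum_{i=1}^5(-1)^i\Li_2\big(\CR(x_1,\dots,\widehat{x_i},\dots,x_5)\big)=0\,,
 \qquad
 \CR(x_1,x_2,x_3,x_4)\coloneqq\frac{x_{13}x_{24}}{x_{14}x_{23}}\,,
\]
where $x_{ij}\coloneqq x_i-x_j$.

According to Goncharov's conjectures \cite{Go1}, certain functions of higher
weight should obey the same relation up to terms of smaller depth. This was
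proved in weight $4$ by Gangl \cite{Ga} (see also \cite{GR}), and in weight $6$
and depth $3$ by Matveiakin and Rudenko \cite{MR} and Charlton \cite{Ch}. For
the weight $5$ function $S_{3,2}$ it is the main theorem of Charlton, Gangl and
Radchenko \cite[Theorem 14]{CGR}, who also give the $\Li_5$ terms explicitly. We
reprove their identity, with the same arguments and coefficients, as
Theorem~\ref{thm:main} below.

The proof in \cite{CGR} has two parts. The first, which is short, shows that only
the differences $x_{ij}$ survive in the symbol. We keep the idea of this part,
and give it with all details. The second and much longer part splits a
$10$-dimensional representation of $\mathfrak S_5$ into irreducibles, projects
each term onto both summands, and symmetrises the resulting cubics in five
variables over subgroups of order $10$ and $24$. We replace it by the observation
that one coefficient of the symbol determines all the others
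(Proposition~\ref{prop:one}). This coefficient is a sum of determinants
(Lemma~\ref{lem:det}), so the $120$ permutations never have to be written out.
Two of the three $\Li_5$ terms do not contribute to it, and the identity comes
down to
\[
 11\cdot 12=96+18+18\,.
\]

The plan of reducing to one coefficient is already sketched in
\cite[Remark 17]{CGR}. There it rests on a structure theorem of Brown for
iterated integrals on $\mathfrak M_{0,5}$, and the coefficient is not computed
(see Remark~\ref{rem:compare}). The proof below uses no such theorem, and needs
only the definition of the symbol.

\section{Symbols modulo products}

Let $F=\QQ(x_1,\dots,x_5)$. Symbols of weight $N$ lie in $A^{\otimes N}$, where
$A=F^\times\otimes\QQ$. Since $F^\times/\{\pm1\}$ is free abelian, passing to $A$
forgets only signs, as is customary for symbols. We write $W\subset A$ for the
subspace with basis the ten differences $x_{ij}$, $i<j$. The group
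$\mathfrak S_5$ permutes the variables, and
$\Alt_5\coloneqq\sum_{\sigma\in\mathfrak S_5}\sgn(\sigma)\,\sigma$.

For $z\in F\smallsetminus\{0,1\}$ let $X,Y\in A$ be the classes of $z$ and $1-z$.
Writing tensors as words, the symbol \cite{Go2} of $S_{n,p}(z)$ is
$(-1)^pY^pX^n$. The \emph{mod-products symbol} is $\Symbsh=\rho\circ\Symb$, where
\[
 \rho(a_1)=a_1\,,\qquad
 \rho(a_1\cdots a_N)=\rho(a_1\cdots a_{N-1})\,a_N-\rho(a_2\cdots a_N)\,a_1
\]
is the operator $N\Pi_N$ of \cite{DGR}. As in \cite{CGR}, $f\modsh g$ stands for
$\Symbsh f=\Symbsh g$. We need the following two cases of \cite[Lemma 6]{CGR}.

\begin{Lem}\label{lem:symb}
We have
\[
 \Symbsh\Li_5(z)=(XY-YX)\,XXX\,,\qquad
 \Symbsh S_{3,2}(z)=(XY-YX)(YXX+XYX+XXY)\,.
\]
\end{Lem}

\begin{proof}
The map $\rho$ kills $X^n$ and $Y^n$ for $n\ge2$. Hence for $n\ge1$ the recursion
gives $\rho(YX^n)=(YX-XY)X^{n-1}$, and then
$\rho(Y^2X^n)=\rho(Y^2X^{n-1})X+(XY-YX)X^{n-1}Y$. Both formulas follow.
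\end{proof}

From now on we identify symmetric tensors with commutative polynomials, via
$U^{\otimes n}\leftrightarrow U^n$.

\section{Alternating symbols in five points}

In this section we show that the symbols of interest are detected by one linear
form (Proposition~\ref{prop:one}), and we give a formula for it
(Lemma~\ref{lem:det}). Let $v_{ij}\colon A\to\QQ$ be the order of vanishing along
$x_i=x_j$, and put
\[
 \lambda\coloneqq v_{12}\otimes v_{13}\otimes v_{14}\otimes v_{14}\otimes v_{14}
 \colon A^{\otimes5}\to\QQ\,.
\]
On $W^{\otimes5}$ this is the coefficient of
$x_{12}\otimes x_{13}\otimes x_{14}^{\otimes3}$.

\subsection{A vanishing criterion}

Call $z\in F$ \emph{invariant} if it is unchanged when one M\"obius
transformation is applied to all the $x_i$.

\begin{Prop}\label{prop:one}
Let $T$ be a linear combination of tensors $\Symbsh\Li_5(z)$ and
$\Symbsh S_{3,2}(z)$ with invariant arguments $z$, such that
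$\sigma T=\sgn(\sigma)T$ for all $\sigma\in\mathfrak S_5$. If
$T\in W^{\otimes5}$ and $\lambda(T)=0$, then $T=0$.
\end{Prop}

\begin{proof}
View $T$ as a multilinear form in five arguments, so that its coefficients are
its values on the $v_{ij}$. Call $v_{ij}$ and $v_{kl}$ \emph{disjoint} if
$i,j,k,l$ are distinct. The form $T$ obeys three rules.
\begin{enumerate}
\item[(a)] \emph{It is skew in the first two slots and symmetric in the last
three.} This is clear from Lemma~\ref{lem:symb}.

\item[(b)] \emph{In each slot we may use the relations $\sum_{j\ne i}v_{ij}=0$.}
On $W$ this sum is the order of the pole at $x_i=\infty$. For an invariant
function, such as $z$ or $1-z$, the order along $x_i=c$ does not depend on
$c\in\mathbb P^1(\QQ)$, and so it is zero.

\item[(c)] \emph{Two disjoint entries may be interchanged.} Applying
$f\otimes g\mapsto d\log f\wedge d\log g$ to any two slots kills $T$, because
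$d\log z$ and $d\log(1-z)$ are proportional. So, with the other entries fixed,
\[
 \sum_{i<j,\;k<l}T(\dots,v_{ij},\dots,v_{kl},\dots)\,
 \frac{dx_{ij}\wedge dx_{kl}}{x_{ij}\,x_{kl}}=0\,.
\]
To treat $v_{12}$ and $v_{34}$, say, multiply the coefficient of
$dx_1\wedge dx_3$ by $x_{12}x_{34}$ and set $x_1=x_2$, $x_3=x_4$. No other
difference vanishes there, so what remains is
$T(\dots,v_{12},\dots,v_{34},\dots)-T(\dots,v_{34},\dots,v_{12},\dots)=0$.
\end{enumerate}

By (a) and (c), $T$ vanishes if its first two entries are equal or disjoint. As
$T$ is alternating, it therefore suffices to show that the symmetric trilinear
form $\varphi\coloneqq T(v_{12},v_{13},\cdot,\cdot,\cdot)$ is zero.

Adding the relations (b) for $i=1,2,3$ and subtracting those for $i=4,5$ gives
\begin{equation}\label{eq:triangle}
 v_{45}=v_{12}+v_{13}+v_{23}\,,
\end{equation}
and similarly with the indices permuted. So
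$T(v_{12},v_{23},\cdot,\cdot,\cdot)=-\varphi=T(v_{13},v_{12},\cdot,\cdot,\cdot)$.
Since $T$ is alternating, this says that $\varphi$ is fixed by $(12)$ and $(23)$,
hence by $\mathfrak S_3$. It changes sign under $(45)$.

Next, (c) gives
\begin{align*}
 \varphi(v_{45},\cdot,\cdot)&=T(v_{12},v_{45},v_{13},\cdot,\cdot)=0\,,\\
 \varphi(v_{24},v_{35},\cdot)&=T(v_{12},v_{24},v_{13},v_{35},\cdot)
   =T(v_{12},v_{35},v_{13},v_{24},\cdot)=0\,.
\end{align*}
Let $i,j,k$ now range over $\{1,2,3\}$. By the first line and (b), we may use
$v_{14}+v_{24}+v_{34}=0$ inside $\varphi$. By the second line and the
$\mathfrak S_3$-symmetry, $\varphi(v_{i4},v_{j5},\cdot)=0$ for $i\ne j$, and hence
also for $i=j$. The permuted forms of \eqref{eq:triangle} express
$v_{12},v_{13},v_{23}$ through the $v_{i4}$, the $v_{j5}$ and $v_{45}$. In view of
the sign change under $(45)$, the form $\varphi$ is thus determined by the numbers
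$\varphi_{ijk}\coloneqq\varphi(v_{i4},v_{j4},v_{k4})$. Up to symmetry these are
$\varphi_{111}$, $\varphi_{112}$ and $\varphi_{123}$, and
$\sum_k\varphi_{ijk}=0$ gives
\[
 \varphi_{111}+2\varphi_{112}=0\,,\qquad 2\varphi_{112}+\varphi_{123}=0\,.
\]
Since $\varphi_{111}=\lambda(T)=0$, all three vanish.
\end{proof}

\begin{Rem}
Rules (b) and (c) are standard. The second is Chen's integrability condition
\cite{Chen}, and together they are dual to the infinitesimal braid relations
(cf.~\cite{Koh}) for five points on the sphere. Proposition~\ref{prop:one} is an
elementary substitute for the theorem of Brown quoted in \cite[Remark 17]{CGR}. A
related result in group theory is the computation of the Chen ranks of the pure
braid groups by Cohen and Suciu \cite{CS}.
\end{Rem}

\subsection{The coefficient as a sum of determinants}

\begin{Lem}\label{lem:det}
Let $G$ be $\Li_5$ or $S_{3,2}$, and let $z\in F\smallsetminus\{0,1\}$. Put
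\[
 a_{ij}=v_{ij}(z)\,,\qquad b_{ij}=v_{ij}(1-z)\,,\qquad
 c_{ij}=\begin{cases}a_{ij}^3&\text{if $G=\Li_5$\,,}\\
 3a_{ij}^2b_{ij}&\text{if $G=S_{3,2}$\,.}\end{cases}
\]
Let $D_i$ be the $4\times4$ determinant with columns
$(a_{ij},b_{ij},c_{ij},1)^{\mathsf T}$, for $j\ne i$ in increasing order. Then
\[
 \lambda\big(\Alt_5\Symbsh G(z)\big)=2\,(D_1-D_2+D_3-D_4+D_5)\,.
\]
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:symb}, the left hand side is the sum of
$\sgn(i,j,k,l,m)\,(a_{ij}b_{ik}-b_{ij}a_{ik})\,c_{il}$ over all orderings
$(i,j,k,l,m)$ of $1,\dots,5$. By the Leibniz formula, the terms with a given $i$
add up to $2(-1)^{i-1}D_i$.
\end{proof}

\section{The five-term identity}

In this section we prove the identity by checking the two conditions of
Proposition~\ref{prop:one}. Its $\Li_5$ arguments are the invariant functions
\[
 r_1\coloneqq-\frac{x_{12}x_{14}x_{35}}{x_{13}x_{15}x_{24}}\,,\qquad
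 r_2\coloneqq-\frac{x_{12}^2x_{34}x_{35}}{x_{13}x_{14}x_{23}x_{25}}\,,\qquad
 r_3\coloneqq-\frac{x_{12}^3x_{15}x_{34}^2x_{35}}{x_{13}^3x_{14}x_{24}x_{25}^2}\,.
\]

\begin{Thm}[Charlton--Gangl--Radchenko]\label{thm:main}
With $x_1,\dots,x_5$ independent variables,
\begin{equation}\label{eq:main}
 \Alt_5\Big(11\,S_{3,2}\big(\CR(x_1,x_2,x_3,x_4)\big)
 +15\Li_5(r_1)-9\Li_5(r_2)+\Li_5(r_3)\Big)\modsh0\,.
\end{equation}
\end{Thm}

As in \cite{CGR}, this gives the five-term relation in its usual shape.

\begin{Cor}
The sum $\sum_{i=1}^5(-1)^iS_{3,2}\big(\CR(x_1,\dots,\widehat{x_i},\dots,x_5)\big)$
has the same mod-products symbol as a rational linear combination of $\Li_5$
terms.
\end{Cor}

\begin{proof}
By Lemma~\ref{lem:symb}, the two-term relations
\[
 S_{3,2}(z)+S_{3,2}(z^{-1})\modsh3\Li_5(z)\,,\qquad
 S_{3,2}(z)+S_{3,2}(1-z)\modsh\Li_5(z)+\Li_5(1-z)+\Li_5(1-z^{-1})
\]
amount to $3X^2Y-3X^2(Y-X)=3X^3$ and $3X^2Y-3XY^2=X^3-Y^3+(Y-X)^3$. So, modulo
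$\Li_5$, the function $S_{3,2}\circ\CR$ is alternating in its four points, and
$\Alt_5S_{3,2}(\CR(x_1,\dots,x_4))$ is $-24$ times the given sum.
\end{proof}

\begin{proof}[Proof of Theorem]
Let $T$ be the mod-products symbol of the left hand side of \eqref{eq:main}.

\medskip\noindent
\emph{Step 1: $T\in W^{\otimes5}$.} The symmetries and the two quartic identities
in this step come from \cite{CGR}. Move $(x_1,\dots,x_5)$ to $(\infty,0,1,x,y)$ by
a M\"obius transformation. Then $x$, $y$, $1-x$, $1-y$ are cross-ratios, so they
lie in $W$. With $\pi_1=x+y-1$ and $\pi_2=1-x+xy$ we have
\begin{alignat*}{3}
 r_1&=\frac{1-y}{x}\,,\qquad& r_2&=-\frac{(1-x)(1-y)}{y}\,,\qquad&
 r_3&=\frac{(1-x)^2(1-y)}{xy^2}\,,\\
 1-r_1&=\frac{\pi_1}{x}\,,& 1-r_2&=\frac{\pi_2}{y}\,,&
 1-r_3&=\frac{\pi_1\pi_2}{xy^2}\,.
\end{alignat*}
The $S_{3,2}$ terms of $T$ lie in $W^{\otimes5}$. Up to sign, $\Symbsh\Li_5(z)$
arises from $(1-z)\otimes z^{\otimes4}$ by antisymmetrising the first two slots.
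Writing $R_k\in W$ for the class of $r_k$, it is therefore enough to show that
\begin{equation}\label{eq:cancel}
 \Alt_5\big(\pi_1\otimes(R_3^4+15R_1^4)\big)=0
 \quad\text{and}\quad
 \Alt_5\big(\pi_2\otimes(R_3^4-9R_2^4)\big)=0
 \qquad\text{in }(A/W)\otimes\Sym^4W\,.
\end{equation}

Put $U=R_1$ and let $V$ be the class of $(1-x)/y$, so that $R_3=U+2V$. The odd
permutation $(45)$ swaps $x$ and $y$, and hence $U$ and $V$. The even permutation
$(24)(35)$ sends $(x,y)$ to $\big(\frac{x}{x-y},\frac{x-1}{x-y}\big)$, so it fixes
$r_1$ and sends $V$ to $-V$. Both fix $\pi_1$ modulo $W$. Consequently the map
$h\mapsto\Alt_5(\pi_1\otimes h)$ kills $U^4+V^4$, $U^2V^2$, $U^3V$ and $UV^3$. It
therefore kills
\[
 (U+2V)^4+15U^4=16(U^4+V^4)+8U^3V+24U^2V^2+32UV^3\,,
\]
which is the first claim in \eqref{eq:cancel}.

Let $\gamma$ be the $3$-cycle of $x_1,x_2,x_3$ that sends $(x,y)$ to
$\big(\frac1{1-x},\frac1{1-y}\big)$. Then
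\[
 \gamma\pi_2=\frac{\pi_2}{(1-x)(1-y)}\,,\qquad
 \gamma r_2=-\frac{xy}{1-x}\,,\qquad
 \gamma^2r_2=\frac1{x(1-y)}\,.
\]
So $\gamma$ fixes $\pi_2$ modulo $W$, and the classes $Z_k=\gamma^kR_2$ satisfy
$Z_0+Z_1+Z_2=0$ and $R_3=Z_0-Z_1$. Summing $R_3^4-9R_2^4$ over the powers of
$\gamma$ gives
\[
 (Z_0-Z_1)^4+(Z_1-Z_2)^4+(Z_2-Z_0)^4-9\,(Z_0^4+Z_1^4+Z_2^4)\,.
\]
This is zero, because any three quantities with sum zero satisfy
$\sum t_k^4=\frac12(\sum t_k^2)^2$, while $\sum(Z_k-Z_{k+1})^2=3\sum Z_k^2$. As
$\gamma$ is even, the second claim follows.

\medskip\noindent
\emph{Step 2: $\lambda(T)=0$.} We apply Lemma~\ref{lem:det} to each of the four
terms. For $z=r_1,r_2,r_3$ we have
\[
 b_{ij}=\min(a_{ij},0)\,.
\]
Indeed, this can only fail if $z$ is identically $1$ on $x_i=x_j$. The pairs of
indices missing from $z$ are $23,34,45,25$ for $r_1$, then $15,45,24$ for $r_2$,
and $23,45$ for $r_3$. None of these lists contains a triangle. So $z$ involves
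some $x_{kl}$ with $k,l\notin\{i,j\}$, and this factor cannot cancel when we set
$x_i=x_j$.

For these arguments a column of $D_i$ thus depends only on $a_{ij}$. Hence
$D_i=0$ as soon as two of the four exponents $a_{ij}$, $j\ne i$, agree. The
exponents are as follows.
\[
\begin{array}{c|ccccc}
 &i=1&i=2&i=3&i=4&i=5\\\hline
 r_1&(1,-1,1,-1)&(1,0,-1,0)&(-1,0,0,1)&(1,-1,0,0)&(-1,0,1,0)\\
 r_2&(2,-1,-1,0)&(2,-1,0,-1)&(-1,-1,1,1)&(-1,0,1,0)&(0,-1,1,0)\\
 r_3&(3,-3,-1,1)&(3,0,-1,-2)&(-3,0,2,1)&(-1,-1,2,0)&(1,-2,1,0)
\end{array}
\]
Only the first three entries of the last row are free of repetitions. So $r_1$
and $r_2$ contribute nothing, and for $r_3$ we get
\begin{align*}
 D_1-D_2+D_3&=
 \begin{vmatrix}3&-3&-1&1\\0&-3&-1&0\\27&-27&-1&1\\1&1&1&1\end{vmatrix}
 -\begin{vmatrix}3&0&-1&-2\\0&0&-1&-2\\27&0&-1&-8\\1&1&1&1\end{vmatrix}
 +\begin{vmatrix}-3&0&2&1\\-3&0&0&0\\-27&0&8&1\\1&1&1&1\end{vmatrix}\\[1ex]
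 &=-96-18-18=-132\,.
\end{align*}

For the $S_{3,2}$ term we have $z=x_{13}x_{24}/(x_{14}x_{23})$ and
$1-z=-x_{12}x_{34}/(x_{14}x_{23})$, so $D_5=0$ and
\[
 D_1=\begin{vmatrix}0&1&-1&0\\1&0&-1&0\\0&0&-3&0\\1&1&1&1\end{vmatrix}=3\,.
\]
The Klein four-group consists of even permutations, fixes $z$ and is transitive
on $\{1,2,3,4\}$. Hence the four numbers $(-1)^{i-1}D_i$, $i\le4$, are equal, and
their sum is $12$. Altogether
\[
 \lambda(T)=2\,(11\cdot12+15\cdot0-9\cdot0-132)=0\,,
\]
and Proposition~\ref{prop:one} gives $T=0$.
\end{proof}

\begin{Rem}\label{rem:compare}
The choice of coefficient matters. The sketch in \cite[Remark 17]{CGR} proposes
that of $x_{12}\wedge x_{23}\otimes x_{12}^{\otimes3}$. This word is fixed by
$(45)$, so its coefficient is zero in every alternating element of
$W^{\otimes5}$, and it cannot determine the constant $11$. All letters of our word
$x_{12}\otimes x_{13}\otimes x_{14}^{\otimes3}$ share one index, and this is what
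turns the alternating sum into determinants.
\end{Rem}

\end{document}
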